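\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\db}{\bar\partial}

\begin{document}

\title[Bi-Hermitian deformations of lcK metrics]{A short construction of bi-Hermitian structures from locally conformally K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Apostolov, Bailey and Dloussky on bi-Hermitian deformations of locally conformally K\"ahler surfaces of class VII. The problem is reduced to one complex equation, and one application of the implicit function theorem yields a smooth solution.
\end{abstract}

\maketitle

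\section{Introduction}

Let $S=(M,J)$ be a compact connected complex surface. A triple $(c,J_+,J_-)$ is called a \emph{bi-Hermitian} structure on $S$ if $c=[g]$ is a conformal class of Riemannian metrics, $J_+=J$ and $J_-$ are $c$-orthogonal integrable complex structures with the same orientation, and $J_-\neq\pm J_+$ at some point. Such structures are the local model for generalized K\"ahler geometry on surfaces with $J_\pm$ equally oriented, and Goto~\cite{Goto} obtained them by deforming K\"ahler metrics along anti-canonical sections.

The relation with the anti-canonical bundle $\cK_S^*$ comes from the commutator $[J_+,J_-]$. This endomorphism is skew and anti-commutes with $J$, so the real bivector
\[
(\alpha,\beta)\longmapsto g\big([J_+,J_-]\alpha^\sharp,\beta^\sharp\big)
\]
is determined by its $(2,0)$-part, which we denote by $[J_+,J_-]^\sharp$. By \cite{AGG}, the latter is a holomorphic section of $\cK_S^*\otimes\cL$ for a flat line bundle $\cL$.

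\vspace{0.2cm}
A surface of class VII has $b_1=1$, so there is no K\"ahler metric to deform. One starts instead from a \emph{locally conformally K\"ahler} (lcK) metric, that is, a Hermitian metric $g$ whose fundamental form $F=g(J\cdot,\cdot)$ satisfies $dF=\theta\wedge F$ with $d\theta=0$. The de Rham class of the \emph{Lee form} $\theta$ determines a flat real line bundle $L$, see Section~\ref{s:prelim}, and the holomorphic bundle $\cL=L\otimes\mathbb C$ is said to be of \emph{real type}. The purpose of this note is to simplify the proof of the following result of Apostolov, Bailey and Dloussky~\cite[Theorem~1.1]{ABD}.

\begin{thm}\label{main}
Let $S=(M,J)$ be a compact complex surface of class VII, and let $\cL$ be the flat line bundle of real type associated to a class $a\in H^1_{dR}(S,\R)$. If $H^0(S,\cK_S^*\otimes\cL)\neq0$ and $a$ contains the Lee form of an lcK metric $g$, then $S$ carries a bi-Hermitian structure $(c,J_+,J_-)$ with $J_+=J$ and $[J_+,J_-]^\sharp\in H^0(S,\cK_S^*\otimes\cL)$.

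More precisely, for each non-zero $\sigma\in H^0(S,\cK_S^*\otimes\cL)$ there is a smooth family $(g_t,J_-^t)$, $|t|<\varepsilon$, with $(g_0,J^0_-)=(g,-J)$, such that for $t\neq0$ the triple $([g_t],J,J_-^t)$ is bi-Hermitian and $[J,J_-^t]^\sharp=t\sigma$. For $t\ne0$, the structure $J_-^t$ is nowhere equal to $J$, and equals $-J$ exactly at the zeros of $\sigma$.
\end{thm}

The proof in \cite{ABD} starts from a theorem of Gualtieri~\cite[Theorem~6.2]{Gual}, which requires a closed $L^*$-valued $2$-form $\omega$ with
\begin{equation}\label{old}
\omega J-J^*\omega+\omega Q\omega=0,\qquad Q={\rm Re}\,\sigma .
\end{equation}
Two of the six real components of \eqref{old} are used to define a formal power series, and the other four are verified by induction. Convergence is then proved with Schauder estimates and majorants, and smoothness with the regularity theory of non-linear elliptic systems. The later construction of Gualtieri~\cite{Gual2} in the untwisted setting, on which the recent work \cite{APS} builds, also uses power series. When $F$ has a potential, Hitchin's Hamiltonian flow~\cite{Hit} can be used instead, see \cite[Section~5]{ABD}. No potential exists if $S$ contains a rational curve, as it does in the application of Theorem~\ref{main} to parabolic Inoue surfaces by Fujiki and Pontecorvo~\cite{FP}.

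\vspace{0.2cm}
We replace \eqref{old} by the requirement that the $\omega$-Poisson bracket of two holomorphic coordinates be a prescribed holomorphic function. This is a single complex equation, and the integrability of $J_-$ follows from it by Cartan's formula. With the ansatz for $\omega$ used in \cite{ABD}, it becomes a small quadratic perturbation of an invertible linear equation. The implicit function theorem then gives existence and smoothness together. Thus there is no formal solution, compatibility lemma or convergence argument, and we use neither Gualtieri's theorem nor Schauder or non-linear regularity theory.

The implicit function theorem was applied to pointwise constraints on closed $2$-forms in dimension four by Donaldson~\cite[Proposition~1]{Don}. Extracting smoothness from it by adding parameters is a device due to Angenent~\cite{Ang}; see \cite{Shao} for a version on manifolds.

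\section{Preliminaries}\label{s:prelim}

Given a closed real $1$-form $\theta\in a$, we realize $L$ as the trivial real line bundle with the flat connection $d+\theta$. Its dual $L^*$ carries the connection $d-\theta$. The symbols $d$, $\partial$, $\db$ will also denote the induced operators on forms with values in powers of $L$ or $\cL$. Local computations are made in a \emph{flat frame}, meaning a positive parallel local section of $L$. In such a frame these operators are the usual ones, and two flat frames differ by a positive locally constant factor. An lcK metric with Lee form $\theta$ is the same as a closed positive $(1,1)$-form $F$ with values in $L^*$. Metrics will accordingly be regarded as $L^*$-valued, which makes $[J_+,J_-]^\sharp$ an $\cL$-valued bivector.

\vspace{0.2cm}
We need the same vanishing statement as \cite{ABD}. There it is derived from the degree of $\cL$ with respect to a Gauduchon metric; here we only use Stokes' theorem.

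\begin{prop}\label{vanish}
Under the hypotheses of Theorem~\ref{main}, $H^{0,2}(S,\cL^*)=0$.
\end{prop}

\begin{proof}
Otherwise $\cK_S\otimes\cL$ has a non-zero holomorphic section, by Serre duality. Its product with a non-zero $\sigma\in H^0(S,\cK_S^*\otimes\cL)$ is a non-zero holomorphic section $s$ of $\cL^{2}$. Then $v=|s|^{1/2}$ is a continuous section of $L$ which is plurisubharmonic in flat frames. As $F$ is closed, positive and $L^*$-valued, the current
\[
\mu=i\partial\db v\wedge F=d\,(i\db v\wedge F)
\]
is an ordinary non-negative measure on $M$. It is exact, so its mass is zero and $\mu=0$. Near a point where $s\neq0$, write $s=h^4$ in a flat frame, with $h$ holomorphic. There $\mu=i\,dh\wedge d\bar h\wedge F$, whence $dh=0$. So $s$ is parallel on a dense set, and therefore on $M$. It follows that $v$ is positive and parallel, and that $vF$ is a K\"ahler form. This contradicts $b_1(S)=1$.
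\end{proof}

For a $(2,0)$-bivector $\rho$ and a $4$-form $\nu$, let $\iota_\rho\nu$ be the $(0,2)$-form such that
\[
\alpha\wedge\beta\wedge\iota_\rho\nu=\rho(\alpha,\beta)\,\nu\qquad\text{for all $(1,0)$-forms }\alpha,\beta .
\]
The next statement is our substitute for \cite[Theorem~6.2]{Gual}. The tensors $g$ and $J_-$ in it are those usually attached to a taming symplectic form, see e.g.~\cite[Proposition~2.1]{EFG}.

\begin{prop}\label{criterion}
Let $\rho\in H^0(S,\cK_S^*\otimes\cL)$, and let $\omega$ be a smooth closed real $2$-form with values in $L^*$. Suppose that $\omega$ tames $J$, i.e.\ $\omega(X,JX)>0$ for $X\neq0$, and that
\begin{equation}\label{new}
\omega^{0,2}=\tfrac12\,\iota_\rho(\omega\wedge\omega).
\end{equation}
Define an endomorphism $J_-$ and an $L^*$-valued metric $g$ by
\[
\omega(J_-X,Y)=\omega(X,JY),\qquad g(X,X)=\omega(X,JX).
\]
Then
\begin{enumerate}
\item[\rm(i)] $J_-$ is an integrable complex structure;
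\item[\rm(ii)] $J$ and $J_-$ are $g$-orthogonal and induce the same orientation;
\item[\rm(iii)] $J_-$ is nowhere equal to $J$, and equals $-J$ exactly at the zeros of $\rho$;
\item[\rm(iv)] $[J,J_-]^\sharp=-4i\rho$.
\end{enumerate}
\end{prop}

\begin{proof}
The assertions are local, so we work in a flat frame, where $\omega$ is a symplectic form. For a complex $1$-form $\alpha$, define $X_\alpha$ by $\omega(X_\alpha,\cdot)=\alpha$. In a symplectic basis one checks that $\alpha\wedge\beta\wedge\omega=\frac12\omega(X_\alpha,X_\beta)\,\omega\wedge\omega$. Hence \eqref{new} says that
\begin{equation}\label{bracket}
\omega(X_\alpha,X_\beta)=\rho(\alpha,\beta)\qquad\text{for all $(1,0)$-forms }\alpha,\beta .
\end{equation}

(i) By definition $J_-X_\alpha=X_{\alpha\circ J}$. So $J_-^2=-1$, and the $i$-eigenbundle of $J_-$ consists of the $X_\alpha$ with $\alpha$ of type $(1,0)$. If $z_1,z_2$ are holomorphic coordinates on $S$, this bundle is framed by the Hamiltonian fields $X_j=X_{dz_j}$. These preserve $\omega$, so Cartan's formula and \eqref{bracket} give
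\[
\omega([X_1,X_2],\cdot)=d\big(dz_2(X_1)\big)=-d\big(\rho(dz_1,dz_2)\big).
\]
The right-hand side is of type $(1,0)$ because $\rho$ is holomorphic. Thus the eigenbundle is involutive, that is, $J_-$ is integrable.

(ii) We have $g(X,X)=\omega(X,JX)=\omega(J_-X,X)$. The middle expression is invariant under $J$, and the last one under $J_-$. Moreover $\omega$ tames both $J$ and $-J_-$, so both induce the orientation of $\omega\wedge\omega$. In real dimension four, $J_-$ and $-J_-$ induce the same orientation.

(iii) Polarizing the definition of $g$, we get
\begin{equation}\label{polar}
2g(X,Y)=\omega\big((J_--J)X,Y\big),
\end{equation}
so $J_--J$ is invertible. Next, $J_-=-J$ at $x$ if and only if $\omega_x$ is of type $(1,1)$. By \eqref{new}, this means $\rho(x)=0$.

(iv) Let $\alpha,\beta$ be of type $(1,0)$, so that $\alpha^\sharp$ is of type $(0,1)$. By \eqref{polar}, $2X_\alpha=(J_--J)\alpha^\sharp$. Applying $\beta$ and using \eqref{bracket}, we find $\beta(J_-\alpha^\sharp)=2\beta(X_\alpha)=-2\rho(\alpha,\beta)$. Therefore
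\[
\beta\big(JJ_-\alpha^\sharp-J_-J\alpha^\sharp\big)=2i\,\beta(J_-\alpha^\sharp)=-4i\rho(\alpha,\beta).\qedhere
\]
\end{proof}

\begin{rem}
Where $\rho\neq0$, put $\Omega=dz_1\wedge dz_2/\rho(dz_1,dz_2)$. Then \eqref{new} reads $(\Omega-\omega)^2=0$, which is the description of bi-Hermitian surfaces by two holomorphic symplectic forms found in \cite{AGG,Hit}. The form \eqref{bracket} of this condition requires no separate treatment of the zeros of $\rho$.
\end{rem}

\section{Proof of Theorem~\ref{main}}

Let $F$ be the closed $L^*$-valued form of the lcK metric, and fix a non-zero $\sigma\in H^0(S,\cK_S^*\otimes\cL)$. Put $E=\wedge^{0,2}S\otimes\cL^*$, and let $W^k$ be the Sobolev space of sections of $E$ with $k$ square-integrable derivatives, viewed as a real Banach space. Choose any Hermitian metrics on $S$ and $\cL^*$. We use two standard facts.
\begin{enumerate}
\item[$\bullet$] (Hodge theory, \cite[Chapter~IV]{Wells}.) The Dolbeault Laplacian of $E$, which is $\square=\db\db^*\colon W^5\to W^3$, is Fredholm with kernel and cokernel isomorphic to $H^{0,2}(S,\cL^*)$. By Proposition~\ref{vanish}, it is an isomorphism.
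\item[$\bullet$] (Sobolev's theorem, \cite[Chapter~4]{AF}.) On a compact $4$-manifold, the functions with three square-integrable derivatives embed continuously in $C^0$, and multiplication is a bounded bilinear operation on them.
\end{enumerate}

For a section $u$ of $E$, let
\[
Du=d\big(\db^*u+\overline{\db^*u}\big).
\]
This is a closed real $L^*$-valued $2$-form whose $(0,2)$-part is $\square u$. Hence, for $\omega=F+Du$ and $\rho=\frac{it}{4}\sigma$, equation \eqref{new} becomes
\begin{equation}\label{pde}
P_t(u):=\square u-\tfrac{it}{8}\,\iota_\sigma\big((F+Du)\wedge(F+Du)\big)=0 .
\end{equation}
Since $P_0=\square$ is invertible, the implicit function theorem solves \eqref{pde} in $W^5$ for small $t$. To obtain smoothness at the same time, we apply it to all small translates of the equation at once.

\begin{lem}\label{solve}
There are $\varepsilon>0$ and solutions $u_t$ of \eqref{pde}, $|t|<\varepsilon$, such that $u_0=0$ and $u_t(x)$ is smooth in $(t,x)$.
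\end{lem}

\begin{proof}
Choose vector fields $V_1,\dots,V_N$ spanning every tangent space of $M$, and a connection on $E$. For $y\in\R^N$, let $\phi_y$ be the time-one flow of $\sum y_jV_j$, and let $\hat\phi_y$ be its lift to $E$ by parallel transport. The operators $T_yu=\hat\phi_y^{-1}\circ u\circ\phi_y$ and their inverses $T_{-y}$ are bounded on $W^5$, uniformly for $|y|\le1$. Set
\[
\Psi(y,t,u)=T_y\,P_t(T_{-y}u).
\]
By the chain rule, the value of $\Psi(y,t,u)$ at $x$ is a polynomial of degree at most two in the $2$-jet of $u$ \emph{at the same point} $x$, with coefficients smooth in $(y,t,x)$. By Sobolev's theorem, $\Psi\colon\R^N\times\R\times W^5\to W^3$ is therefore a smooth map. Also $\Psi(0,0,\cdot)=\square$ is a linear isomorphism.

The implicit function theorem gives $\varepsilon,\delta>0$ and a smooth map $(y,t)\mapsto U(y,t)\in W^5$, defined for $|y|,|t|<\varepsilon$, such that $U(0,0)=0$ and $U(y,t)$ is the only zero of $\Psi(y,t,\cdot)$ of norm less than $\delta$. Then $u_t=U(0,t)$ solves \eqref{pde}. The section $T_{-y}U(y,t)$ is also a zero of $P_t=\Psi(0,t,\cdot)$, and after decreasing $\varepsilon$ its norm is less than $\delta$. So it equals $u_t$, which means that
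\[
u_t\big(\phi_y(x)\big)=\hat\phi_y\big(U(y,t)(x)\big).
\]
Fix $x\in M$. The right-hand side is smooth in $(y,t)$, since evaluation at $x$ is a bounded linear map on $W^5$. The map $y\mapsto\phi_y(x)$ has the surjective differential $y\mapsto\sum y_jV_j(x)$ at $0$, so it has a smooth right inverse defined near $x$ and sending $x$ to $0$. Hence $u_t(x')$ is smooth in $(t,x')$ for $|t|<\varepsilon$ and $x'$ near $x$.
\end{proof}

The forms $\omega_t=F+Du_t$ make up a smooth family of closed real $L^*$-valued $2$-forms, and they satisfy \eqref{new} with $\rho=\frac{it}{4}\sigma$. As $\omega_0=F$ and $M$ is compact, they tame $J$ for small $|t|$. Proposition~\ref{criterion} turns them into a smooth family $(g_t,J_-^t)$ with $(g_0,J_-^0)=(g,-J)$ and
\[
[J,J_-^t]^\sharp=-4i\cdot\tfrac{it}{4}\sigma=t\sigma .
\]
For $t\neq0$, parts (i)--(iii) of that proposition show that $([g_t],J,J_-^t)$ is bi-Hermitian, that $J_-^t$ is nowhere equal to $J$, and that $J_-^t=-J$ exactly where $\sigma$ vanishes. This proves Theorem~\ref{main}. \qed

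\begin{rem}
The class VII assumption was used only through Proposition~\ref{vanish}. Like the proof in \cite{ABD}, the argument therefore also applies, with $\theta=0$, to a K\"ahler surface with $H^{0,2}(S)=0$ and a non-zero anti-canonical section. It recovers Goto's existence result~\cite{Goto} for such surfaces.
\end{rem}

\end{document}
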